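\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Time-frequency concentration and theta functions]{Time-frequency concentration and theta functions on locally compact Abelian groups}
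\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The short-time Fourier transform $V_gf$ is maximally concentrated for Gaussians on $\R^d$, and for subcharacters of second degree on groups with a compact open subgroup. We describe the pairs $f,g$ for which it is concentrated at all, on every locally compact Abelian (LCA) group. If $f,g$ are unit vectors and $\|V_gf\|_4\geq 1/K$, then both correlate with time-frequency shifts of a single theta function. Its genus and the logarithm of the inverse correlation are $O(\log^{1+\varepsilon}K)$, uniformly in the group, and the converse holds with polynomial bounds. We also show that the sharp Euclidean constants in Lieb's uncertainty inequality are the exact thresholds for the genus. In particular, any pair which beats the constant of the real line correlates with a maximally localized function. Finally, we find all the optimizers for Lieb's inequality, for $p>2$, on every LCA group.
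\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a locally compact Abelian (LCA) group, $\hA$ its dual and $\Xi=A\times\hA$ the corresponding phase space. For $z=(x,\xi)\in\Xi$ and $f,g\in L^2(A)$, the time-frequency shift $\pi(z)$ and the short-time Fourier transform $V_gf$ are given by
\[
\pi(z)f(y)=\langle y,\xi\rangle f(y-x),\qquad V_gf(z)=\langle f,\pi(z)g\rangle .
\]
If $f$ and $g$ are unit vectors, $|V_gf|^2$ is a probability density bounded by $1$. Its concentration is measured by the norms $\|V_gf\|_p$, $p>2$. Write $A=\R^d\times A_0$, where $A_0$ has a compact open subgroup. Lieb's uncertainty inequality \cite{lieb,grochenig} states that
\begin{equation}\label{lieb}
\|V_gf\|_p\leq (2/p)^{d/p}\|f\|_2\|g\|_2,\qquad 2<p<\infty,
\end{equation}
and the reverse inequality holds for $1\leq p<2$.

On $\R^d$ the optimizers are Gaussians \cite{lieb,extremal}. For $d=0$, Nicola \cite{nicola} proved that they are the pairs of time-frequency shifts of one subcharacter of second degree, up to constant factors. These functions are {\it maximally localized}, in the sense that $V_ff$ is supported in a set of measure $1$, and he used them to classify the maximally localized Gabor orthonormal bases.

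This leaves open the inverse problem for the uncertainty principle: what can be said about $f$ and $g$ if $V_gf$ is concentrated only to within a factor $K$ of the optimum? The known optimizers do not provide the answer. Already on $\R$ there are unit vectors with $\|V_ff\|_4\geq1/18$ which are almost orthogonal to every Gaussian (Example \ref{ex comb}).

The missing objects are {\it theta functions}. A theta function of genus $r$ is a unit vector $\theta\in L^2(A)$ such that $V_\theta\theta$ is the projection to $\Xi$ of a Gaussian, with a phase of second degree, carried by a Lagrangian subgroup of $\R^{2r}\times\Xi$ (Definition \ref{def theta}). The function $\theta$ itself is then an explicit Gaussian sum, see \eqref{explicit}. In genus $0$ we recover exactly the maximally localized functions, and the Gaussians on $\R^d$ have genus $d$. Our first result (Theorem \ref{thm inverse}) reads as follows.

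{\it Let $f,g$ be unit vectors with $\|V_gf\|_4\geq1/K$, $K\geq2$, and let $\varepsilon>0$. There is a theta function $\theta$ of genus at most $L=C_\varepsilon\log^{1+\varepsilon}K$ such that both $f$ and $g$ have inner product at least $e^{-L}$, in modulus, with some time-frequency shift of $\theta$. Conversely, this conclusion implies $\|V_gf\|_4\geq e^{-3L}$.}

The constant $C_\varepsilon$ does not depend on $A$, and the genus cannot be of smaller order than $\log K$. We do not reach $\varepsilon=0$. The loss comes only from the best bound known to us in Freiman's theorem, due to Raghavan \cite{raghavan}, and it would disappear under the polynomial Freiman--Ruzsa conjecture. As a consequence, if $\|V_gf\|_1\leq K$, then $f$ and $g$ are superpositions of shifts of one theta function, with coefficients of almost polynomial size (Corollary \ref{cor windows}).

Our second result (Theorem \ref{thm threshold}) determines exactly how much concentration forces a given genus.

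{\it Let $2<p<\infty$ and let $j\geq0$ be an integer. If $f,g$ are unit vectors and $\|V_gf\|_p\geq(2/p)^{(j+1)/p}+\eta$, then $f$ and $g$ correlate with shifts of a theta function of genus at most $j$, by an amount depending only on $p$, $j$ and $\eta>0$. This fails for $\eta=0$.}

Thus the Euclidean constants in \eqref{lieb} have a meaning on every LCA group, finite groups included. For $j=0$ we obtain that the structure found in \cite{nicola} persists, as a correlation, precisely down to the constant of the real line. In Section \ref{sec opt} we also find all the optimizers for \eqref{lieb}, which is the case $p>2$ of a problem left open in \cite[Section 7]{nicola}.

Let us compare with earlier work. One has $\|V_ff\|_4^4=\|f\|_{U^3}^8$, where $U^3$ is the Gowers norm. Inverse theorems for this norm concern bounded functions on finite groups, see Green and Tao \cite{greentao} and Jamneshan and Tao \cite{jamneshan}. The $L^2$ normalization used here is the scale-invariant one. For it, Eisner and Tao \cite{eisner} described the functions whose norm is close to $1$, following Fournier's work on Young's inequality \cite{fournier}. They also found the threshold $\|f\|_{U^3}^8=1/2$ for the appearance of nontrivial nilsequences, which is the closest antecedent of our case $p=4$, $j=0$. On $\Z_2^n$ the maximally localized functions are the stabilizer states, and a polynomial inverse theorem was obtained in \cite{arunachalam,bao,mehraban}. Our second result is analogous to the sharp dimension bound in the Freiman--Bilu theorem \cite{bilu}. Theta functions in the setting of LCA groups go back to Weil \cite{weil}, and on $\R^d$ they include grid states of the type introduced in \cite{gkp}.

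The proof begins as in \cite{greentao,arunachalam,bao,mehraban}: a level set of the ambiguity function has large additive energy, and Freiman's theorem applies. In a general group the resulting progression need not be close to an isotropic subgroup. We replace it by a Gaussian on a lattice and use Poisson summation to express the commutation factor through a real symplectic form. Adding $r$ Euclidean variables then cancels this factor exactly, at a cost of only $C^r$. For the thresholds, we show that a theta function whose genus cannot be lowered behaves asymptotically like a Gaussian on $\R^r$.

\section{Notation and preliminary results}

\subsection{Notation}
Haar measures on $A$ and $\hA$ are normalized by the Plancherel formula, and $\Xi$ carries their product. We write $\chi_S$ for the characteristic function of $S$, $|S|$ for its measure and $\#S$ for its cardinality. The letter $C$ denotes absolute constants. For $z=(x,\xi)$, $z'=(x',\xi')$ we set $\sigma(z,z')=\langle x',\xi\rangle\overline{\langle x,\xi'\rangle}$, so that
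\[
\pi(z)\pi(z')=\overline{\langle x,\xi'\rangle}\,\pi(z+z')=\sigma(z,z')\pi(z')\pi(z).
\]
Annihilators $G^\perp$ of subgroups of $\Xi$ refer to $\sigma$. A subgroup is {\it isotropic} if $G\subset G^\perp$ and {\it Lagrangian} if $G=G^\perp$. Since $\sigma(z,z)=1$, Zorn's lemma shows that every isotropic subgroup lies in a Lagrangian one.

The phase space of $\R^r\times A$ is $\Xi_r=\R^{2r}\times\Xi$. Its points are written $\ell=(w,z)$, with $w=(a,b)\in\R^r\times\R^r$, and we regard $w,z,x,\xi$ as functions of $\ell$. Thus $z_*\mu$ is the projection to $\Xi$ of a measure $\mu$ on $\Xi_r$. We have
\[
\sigma(\ell,\ell')=e^{2\pi i[w,w']}\sigma(z,z'),\qquad [w,w']=b\cdot a'-a\cdot b'.
\]
On $L^2(\R^r)$ we use the operators $W(w)=e^{-\pi ia\cdot b}\pi(w)$ and the Gaussian $\varphi(t)=2^{r/4}e^{-\pi|t|^2}$. They satisfy
\begin{equation}\label{weyl}
W(w)W(w')=e^{\pi i[w,w']}W(w+w'),\qquad \langle W(w)\varphi,\varphi\rangle=e^{-\pi|w|^2/2}.
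\end{equation}

\subsection{Facts from time-frequency analysis}
The function $V_gf$ is continuous and vanishes at infinity, and Moyal's formula
$\langle V_gf,V_{g'}f'\rangle=\langle f,f'\rangle\overline{\langle g,g'\rangle}$
holds \cite{grochenig}. The symplectic Fourier transform $\cF\Phi(\zeta)=\int\Phi(z)\sigma(z,\zeta)\,dz$ is a unitary involution. Moyal's formula, applied with $f'=\pi(\zeta)f$, $g'=\pi(\zeta)g$ and with $f'=\pi(\zeta)\theta$, $g'=\theta$, gives
\begin{gather}
\cF|V_gf|^2=V_ff\,\overline{V_gg},\label{fourier}\\
|\langle\theta,g\rangle|\,|V_\theta f|\leq|V_gf|*|V_\theta\theta|.\label{window}
\end{gather}
For a unit vector $f$ we put $P_f=|V_ff|^2$. By \eqref{fourier}, this is a positive definite probability density, and for unit vectors $f,g$
\begin{equation}\label{selfdual}
0\leq P_f\leq1,\qquad \cF P_f=P_f,\qquad \|V_gf\|_4^4=\int P_fP_g.
\end{equation}

As test functions we use the Feichtinger algebra $S_0$ \cite{feichtinger,jakobsen}. It is dense in $L^2$, it contains the Schwartz functions on $\R^n$, and $S_0\cap C_c$ is dense in $C_c$. It is stable under conjugation, products, tensor products and Fourier transforms, and $V_gf\in S_0$ for $f,g\in S_0$. Given a closed subgroup $\cK\subset\Xi_r$ with Haar measure $m$, there is a Haar measure $m^\perp$ on $\cK^\perp$ for which Poisson's formula holds:
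\begin{equation}\label{poisson}
\int_\cK\cF\Psi\,dm=\int_{\cK^\perp}\Psi\,dm^\perp,\qquad\Psi\in S_0(\Xi_r).
\end{equation}
If $\cK$ is Lagrangian then $m^\perp=m$, because $\cF$ is an involution.

\subsection{Gaussian averages}
Let $\Lambda$ be an LCA group with Haar measure $m$, and let $u:\Lambda\to\R^n$ be a continuous homomorphism. Then $u$ is proper if and only if $e^{-\pi|u|^2}$ is integrable. Indeed, a proper $u$ sends $m$ to a Haar measure on a closed subgroup of $\R^n$; conversely, an integrable continuous positive definite function vanishes at infinity. For proper $u$ we set
\[
I_t(F)=\int_\Lambda e^{-\pi t|u|^2}F\,dm,\qquad \E_\Lambda F=I_1(F)/I_1(1).
\]
On subgroups of $\Xi_r$ we always take $u=w$. Let $\cP$ be the class of continuous, nonnegative, positive definite functions.

For lattices, the inequalities below are of a familiar type \cite{banaszczyk}, and correlation inequalities as in (c), with constant $1$, are due to Regev and Stephens-Davidowitz \cite{regev}.

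\begin{lemma}\label{lem gauss}
Let $F,F'\in\cP(\Lambda)$.
\begin{itemize}
\item[(a)] $I_t(F(\cdot+\lambda))\leq I_t(F)$ for $\lambda\in\Lambda$.
\item[(b)] $I_s(F)\leq I_t(F)\leq(s/t)^{n/2}I_s(F)$ for $0<t\leq s$.
\item[(c)] $\E_{\Lambda'}(FF')\geq6^{-n/2}\,\E_\Lambda F\cdot\E_{\Lambda'}F'$ for every closed subgroup $\Lambda'\subset\Lambda$.
\end{itemize}
\end{lemma}
\begin{proof}
Denote by $I'_t$ the integrals over $\Lambda'$. The function $e^{-\pi t|u|^2}F'$ has nonnegative Fourier transform on $\Lambda'$, and $F$ is a positive superposition of characters by Bochner's theorem. Hence
\begin{equation}\label{shift}
I_t'(F(\cdot+\lambda)F')\leq I_t'(FF'),\qquad\lambda\in\Lambda,
\end{equation}
which contains (a). The function $(s/t)^{n/2}e^{-\pi s|u|^2}-e^{-\pi t|u|^2}$ has nonnegative Fourier transform on $\R^n$. So its product with $F$ is positive definite and has nonnegative integral, which gives (b).

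For (c), integrate \eqref{shift}, with $t=1$, against $e^{-\pi|u(\lambda)|^2}dm(\lambda)$. Since $|u(\lambda)|^2\leq2|u(\lambda+\lambda')|^2+2|u(\lambda')|^2$, we get
$I_2(F)I_3'(F')\leq I_1(1)I_1'(FF')$. Now apply (b).
\end{proof}

\subsection{Sets of small doubling}
A {\it convex coset progression} of dimension $r$ in an Abelian group is a set $\phi(B\cap\Z^r)+H$. Here $B\subset\R^r$ is a symmetric convex body, $\phi$ is a homomorphism defined on $\Z^r$ and $H$ is a finite subgroup.

\begin{theorem}[Raghavan \cite{raghavan}]\label{thm freiman}
Let $S$ be a nonempty finite subset of an Abelian group, with $\#(S+S)\leq K\#S$, $K\geq2$. Let $\varepsilon>0$ and $L=C_\varepsilon\log^{1+\varepsilon}K$. Then $S$ is covered by at most $e^L$ translates of a convex coset progression of dimension at most $L$ and cardinality at most $e^L\#S$.
\end{theorem}

Sanders \cite{sanders} had proved this with exponent $3+\varepsilon$, which would suffice for Sections \ref{sec threshold} and \ref{sec opt}. We need two more classical results.

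The Balog--Szemer\'edi--Gowers theorem \cite[Section 2.5]{taovu} states that, if $z_1+z_2=z_3+z_4$ has at least $(\#S)^3/K$ solutions in $S$, $K\geq2$, then some $S'\subset S$ satisfies $\#S'\geq K^{-C}\#S$ and $\#(S'+S')\leq K^C\#S'$.

Milman's theorem \cite[Chapter 7]{pisier} states that for each symmetric convex body $B\subset\R^r$ there is a centered ellipsoid $E$ such that each of $B$, $E$ is covered by $C^r$ translates of the other.

\section{Lagrangian subgroups and theta functions}

We say that a Lagrangian subgroup $\cL\subset\Xi_r$ has {\it genus $r$} if $w:\cL\to\R^{2r}$ is proper. The bicharacter $e^{\pi i[w,w']}\overline{\langle x,\xi'\rangle}$ is symmetric on $\cL$, because $\cL$ is isotropic. Hence (see \cite[Theorem 2.5]{nicola}) there is a continuous $h:\cL\to\T$, a character of second degree, with
\begin{equation}\label{adapted}
h(\ell+\ell')=h(\ell)h(\ell')\,e^{\pi i[w,w']}\overline{\langle x,\xi'\rangle}.
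\end{equation}

\begin{definition}\label{def theta}
A unit vector $\theta\in L^2(A)$ is a {\rm theta function of genus $r$}, associated with the Lagrangian subgroup $\cL$ of genus $r$, if
\begin{equation}\label{theta}
V_\theta\theta(z)\,dz=z_*\big(e^{-\pi|w|^2/2}h\,m\big),
\end{equation}
where $h$ satisfies \eqref{adapted} and $m$ is a Haar measure on $\cL$ with $\int e^{-\pi|w|^2}dm\leq1$.
\end{definition}

The same function may have representations of different genera. Time-frequency shifts of $\theta$ are again theta functions associated with $\cL$, since they amount to multiplying $h$ by a character.

\begin{remark}\label{rem examples}
{\rm In genus $0$ the subgroup $\cL$ is compact and open, and $|V_\theta\theta|=\chi_\cL$. By \cite[Theorem 4.5]{nicola}, the theta functions of genus $0$ are therefore exactly the normalized translates of subcharacters of second degree. The Gaussians on $\R^d$ have genus $d$, with $\cL$ the graph of a linear map which reverses the symplectic form.

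In general $V_\theta\theta\in L^1$, so $\theta$ belongs to $S_0$ and is continuous. Fourier inversion in $\xi$ turns \eqref{theta} into
\begin{equation}\label{explicit}
\overline{\theta(y)}\,\theta(y+x)\,dx=x_*\big(e^{-\pi|w|^2/2}h(\ell)\langle y+x,\xi\rangle\,m\big).
\end{equation}
Fixing $y$ with $\theta(y)\neq0$ gives a formula for $\theta$. If $\cL$ is discrete, each value of $\theta$ is a classical theta series: a Gaussian with a quadratic phase, summed over a coset.}
\end{remark}

The next proof rests on the instance of Poisson's formula known as the fundamental identity of Gabor analysis, cf.\ \cite{rieffel}.

\begin{proposition}\label{pro existence}
Every Lagrangian subgroup of genus $r$ has an associated theta function.
\end{proposition}
\begin{proof}
Fix $h$ as in \eqref{adapted} and normalize $m$ by $\int e^{-\pi|w|^2}dm=1$. Then $U(\ell)=h(\ell)W(w)\otimes\pi(z)$ is a unitary representation of $\cL$. For $\chi\in\widehat\cL$ let
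\[
\rho_\chi=\int_\cL e^{-\pi|w|^2/2}h(\ell)\chi(\ell)\pi(z)\,dm .
\]
With $\Phi=\varphi\otimes f$ and $\Phi'=\varphi\otimes f'$ we have
$\langle\rho_\chi f,f'\rangle=\int\langle U(\ell)\Phi,\Phi'\rangle\chi(\ell)\,dm$.
In particular $\rho_\chi\geq0$. For $f,f'\in S_0$, formulas \eqref{fourier} and \eqref{poisson} give
\[
\int_\cL|\langle U(\ell)\Phi,\Phi'\rangle|^2dm=\int_\cL\langle U(\ell)\Phi,\Phi\rangle\overline{\langle U(\ell)\Phi',\Phi'\rangle}\,dm .
\]
By the Plancherel theorem on $\cL$, this means
\[
\int|\langle\rho_\chi f,f'\rangle|^2d\chi=\int\langle\rho_\chi f,f\rangle\langle\rho_\chi f',f'\rangle\,d\chi .
\]
The integrands are continuous, and they are ordered by the Cauchy--Schwarz inequality, so they coincide. Hence $\rho_\chi$ has rank at most one, say $\rho_\chi=\langle\,\cdot\,,\theta_\chi\rangle\theta_\chi$.

For a unit vector $f$, Fourier inversion and the Plancherel theorem give
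\[
\int\langle\rho_\chi f,f\rangle\,d\chi=1,\qquad
\int\|\theta_\chi\|_2^2\langle\rho_\chi f,f\rangle\,d\chi=\int\|\rho_\chi f\|_2^2\,d\chi=1 .
\]
Thus $\|\theta_\chi\|_2\geq1$ for some $\chi$. By Moyal's formula, $\rho_\chi=\int V_{\theta_\chi}\theta_\chi(z)\pi(z)\,dz$. A finite measure $\mu$ is determined by $\int\pi(z)\,d\mu$, as one sees by conjugating with $\pi(\zeta)$ and using Fourier uniqueness. Therefore $\theta_\chi/\|\theta_\chi\|_2$ satisfies \eqref{theta}, with $h\chi$ and $m/\|\theta_\chi\|_2^2$ in place of $h$ and $m$.
\end{proof}

\begin{proposition}\label{pro theta}
Let $\theta$ be a theta function of genus $r$ associated with $\cL$, and let $f,g$ be unit vectors.
\begin{itemize}
\item[(a)] $\|V_\theta\theta\|_1\leq2^r$ and $\E_\cL P_\theta\geq4^{-r}$.
\item[(b)] $\|V_\theta f\|_\infty^2\geq24^{-r}\,\E_\cL P_f$.
\item[(c)] If $\|V_\theta g\|_\infty\geq\delta$ and $1\leq p\leq\infty$, then both $\|V_\theta f\|_p$ and $\|V_\theta f\|_\infty$ are at most $2^r\delta^{-1}\|V_gf\|_p$.
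\end{itemize}
\end{proposition}
\begin{proof}
Define $I_t$ by the Haar measure with $I_1(1)=1$, which dominates the one in \eqref{theta}.

(a) Lemma \ref{lem gauss}(b) gives $\|V_\theta\theta\|_1\leq I_{1/2}(1)\leq2^r$, and likewise $\int|V_\theta\theta|^3\leq I_{1/2}(P_\theta)\leq2^r\E_\cL P_\theta$. On the other hand $1=\|V_\theta\theta\|_2^4\leq\|V_\theta\theta\|_1\int|V_\theta\theta|^3$.

(b) By \eqref{poisson},
\begin{equation}\label{density}
|\E_\cL\phi|=|\E_\cL\cF\phi|\leq\|\phi\|_1,\qquad\phi\in S_0(\Xi).
\end{equation}
So $\E_\cL$ acts on functions of $z$ by integration against a density bounded by $1$. Using \eqref{selfdual}, Lemma \ref{lem gauss}(c) and part (a), we get
\[
\|V_\theta f\|_\infty^2\geq\|V_\theta f\|_4^4=\int P_fP_\theta\geq\E_\cL(P_fP_\theta)\geq24^{-r}\,\E_\cL P_f .
\]

(c) After shifting $\theta$ we may assume $|\langle\theta,g\rangle|\geq\delta$. Apply the inequalities of Young and H\"older to \eqref{window}, noting that $\|V_\theta\theta\|_q\leq2^r$ for all $q\geq1$.
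\end{proof}

\section{The inverse theorem for the short-time Fourier transform}

\begin{theorem}\label{thm inverse}
For every $\varepsilon>0$ there is $C_\varepsilon$ with the following property. Let $A$ be an LCA group, and let $f,g\in L^2(A)$ be unit vectors with $\|V_gf\|_4\geq1/K$, $K\geq2$. Set $L=C_\varepsilon\log^{1+\varepsilon}K$. Then there is a theta function $\theta$ of genus at most $L$ such that
\begin{equation}\label{corr}
\|V_\theta f\|_\infty\geq e^{-L},\qquad\|V_\theta g\|_\infty\geq e^{-L}.
\end{equation}
Conversely, for any $L\geq0$, the existence of such a $\theta$ implies $\|V_gf\|_4\geq e^{-3L}$.
\end{theorem}

\begin{proof}
The converse follows from Proposition \ref{pro theta}(c). In the rest of the proof, the constant in $L=C_\varepsilon\log^{1+\varepsilon}K$ may increase from one occurrence to the next. By Propositions \ref{pro existence} and \ref{pro theta}(b), it suffices to find a Lagrangian subgroup $\cL$ of genus $r\leq L$ with
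\begin{equation}\label{goal}
\E_\cL P_f\geq e^{-L},\qquad\E_\cL P_g\geq e^{-L}.
\end{equation}

\medskip\noindent{\it Step 1. Reduction to elementary groups.}
The quantities $\|V_gf\|_4$, $\E_\cL P_f$ and $\E_\cL P_g$ are Lipschitz functions of the unit vectors $f,g$, with absolute constants. So we may replace $f,g$ by sufficiently good approximations. By \cite[Theorem 9.6]{hewitt}, we can then assume that they are supported in an open subgroup $A_1$ and invariant under a compact subgroup $A_2\subset A_1$, where $A'=A_1/A_2$ is a product of finitely many copies of $\R$, $\T$, $\Z$ and a finite group.

Let $G\subset\Xi$ be the product of $A_2$ and the annihilator of $A_1$ in $\hA$. It is compact and isotropic, and $G^\perp/G$ is the phase space of $A'$. The functions $V_gf$, $P_f$, $P_g$ vanish off $G^\perp$, and there they are the lifts of the corresponding functions for $A'$, with the same $L^p$ norms. A Lagrangian subgroup of genus $r$ for $A'$ lifts to one for $A$, with the same averages. Hence we may assume $A=A'$.

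Now $\Xi$ is also a product of copies of $\R$, $\T$, $\Z$ and a finite group. Let $\Gamma_N\subset\Xi$ be the discrete subgroup obtained by replacing each $\R$ by $N^{-1}\Z$ and each $\T$ by the $N$-th roots of unity. Let $v_N$ be its covolume, so that the Riemann sums $v_N\sum_{\Gamma_N}$ converge to the integral over $\Xi$.

\medskip\noindent{\it Step 2. A Gaussian on a lattice.}
Let $P=P_fP_g\in\cP(\Xi)$ and $\delta=\int P\geq K^{-4}$. Since $\int P^{1/2}\leq1$, H\"older's inequality gives $\int P^2\geq\delta^3$. Since $\cF P=P_f*P_g$ is a probability density, Jensen's inequality gives
\[
\|P*P\|_2^2=\int(\cF P)^4\geq\Big(\int(\cF P)^2\Big)^3\geq\delta^9 .
\]
Choose $\tau\in[\delta^9/32,\delta^9/16]$ with $|\{P=\tau\}|=0$, and let $S=\{P\geq\tau\}$. This is a compact set with null boundary, and $|S|\leq1/\tau$. We have $\|P-P\chi_S\|_2\leq\sqrt\tau$ and $\|P\|_1\leq1$. Therefore
\[
\|\chi_S*\chi_S\|_2\geq\|P*P\|_2-2\sqrt\tau\geq\delta^{9/2}/2 .
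\]
Passing to Riemann sums, we see that for large $N$ the set $S_N=S\cap\Gamma_N$ satisfies $v_N\#S_N\geq K^{-C}$ and contains at least $K^{-C}(\#S_N)^3$ additive quadruples.

By the Balog--Szemer\'edi--Gowers theorem and Theorem \ref{thm freiman}, there is $S'\subset S_N$, with $v_N\#S'\geq K^{-C}$, which is covered by $e^L$ translates of a convex coset progression $\phi(B\cap\Z^r)+H\subset\Gamma_N$. This progression has dimension $r\leq L$ and cardinality at most $e^L\#S'$.

Make a linear change of variables which takes the Milman ellipsoid of $B$ to the ball $E$ of radius $\sqrt r$, and $\Z^r$ to a lattice $\Lambda_0$. Each of $B$, $E$ is covered by $C^r$ translates of one half of the other. So each of $B\cap\Lambda_0$, $E\cap\Lambda_0$ is covered by $C^r$ lattice translates of the other. Consequently $Q=\phi(E\cap\Lambda_0)+H$ satisfies, for some $z_0$,
\begin{equation}\label{Q}
\#Q\leq e^L\#S',\qquad\#(S'\cap(z_0+Q))\geq e^{-L}\#S'.
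\end{equation}

Let $\Lambda=\Lambda_0\times H$, with the projection $u:\Lambda\to\R^r$ and the homomorphism $z(u,y)=\phi(u)+y$. Let $\gamma(\zeta)=\E_\Lambda\chi_{\{z=\zeta\}}$, a probability on $\Gamma_N$. It has the following properties.
\begin{itemize}
\item $\gamma\leq\gamma(0)$, by Lemma \ref{lem gauss}(a).
\item $\gamma\geq e^{-\pi r}\gamma(0)$ on $Q$. To see this, pair $\lambda+\lambda'$ with $\lambda-\lambda'$, for $\lambda'\in\ker z$, and use
$e^{-\pi|u+u'|^2}+e^{-\pi|u-u'|^2}\geq2e^{-\pi|u|^2}e^{-\pi|u'|^2}$.
\item $\gamma(Q)\geq1/2$. Indeed, for $r\geq1$, Lemma \ref{lem gauss}(b) gives $\E_\Lambda\chi_{\{|u|^2>r\}}\leq e^{-\pi r/2}2^{r/2}$.
\end{itemize}
Thus $1/2\leq\gamma(0)\#Q\leq e^{\pi r}$. By \eqref{Q} and Lemma \ref{lem gauss}(a),
\begin{equation}\label{step2}
\E_\Lambda P\geq\sum_z\gamma(z)P(z_0+z)\geq e^{-L},\qquad\E_\Lambda\chi_{\{z=0\}}\leq e^Lv_N .
\end{equation}

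\medskip\noindent{\it Step 3. Cancelling the commutation factor.}
Let $\beta(\zeta)=\sum_z\gamma(z)\sigma(z,\zeta)$, which belongs to $\cP(\Xi)$ and is at most $1$. We claim that
\begin{equation}\label{bias}
\E_\Lambda\beta\geq(\E_\Lambda P_f)^8\geq e^{-L}.
\end{equation}
The operator $T=\sum\gamma(z)V_ff(z)\pi(z)$ satisfies $\langle Tf,f\rangle=\E_\Lambda P_f$. Put $k(z)=\overline{V_ff(z)}\pi(z)^*f$, a vector of norm at most $1$. Since $\pi(z')^*\pi(z)=\sigma(z,z')\pi(z)\pi(z')^*$, we have
\[
(\E_\Lambda P_f)^2\leq\|Tf\|_2^2=\sum_{z,z'}\gamma(z)\gamma(z')\sigma(z,z')\langle k(z'),k(z)\rangle\leq\|\Sigma\|,
\]
where $\Sigma$ is the operator with kernel $\sigma$ on $L^2(\gamma)$. By Lemma \ref{lem gauss}(a),
\[
\|\Sigma\|^4\leq\|\Sigma^*\Sigma\|_{HS}^2=\sum_{z,z'}\gamma(z)\gamma(z')\beta(z-z')^2\leq\E_\Lambda\beta .
\]
This proves \eqref{bias}.

For $\zeta\in\Xi$ define
\[
Y(\zeta)=\{v\in\R^r:\ \sigma(z(\lambda'),\zeta)=e^{2\pi iu(\lambda')\cdot v}\ \text{ for all }\lambda'\in\Lambda\}.
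\]
If $\sigma(\cdot,\zeta)$ is nontrivial on $H$, then $Y(\zeta)$ is empty and $\beta(\zeta)=0$. Otherwise $Y(\zeta)$ is a coset of the dual lattice of $\Lambda_0$. In both cases, Poisson summation on $\Lambda_0$ shows that $\sum_{v\in Y(\zeta)}e^{-\pi|v|^2}=c\,\beta(\zeta)$, with $c$ independent of $\zeta$.

Consider the discrete group $\cM=\{(\lambda,v):\lambda\in\Lambda,\ v\in Y(z(\lambda))\}$, with the proper homomorphism $(u,v):\cM\to\R^{2r}$. For bounded functions $F$ of $z$ we have $\E_\cM F=\E_\Lambda(F\beta)/\E_\Lambda\beta$. So Lemma \ref{lem gauss}(c) and \eqref{bias} show that \eqref{step2} also holds for $\cM$.

For any two elements of $\cM$ we have $\sigma(z,z')=e^{2\pi iu\cdot v'}$ and $\sigma(z',z)=e^{2\pi iu'\cdot v}$. Hence $u\cdot v'+u'\cdot v\in\Z$. Let $\cM'$ consist of the elements whose image in $\R^{2r}$ is twice an element of the image of $\cM$. It is a subgroup of index at most $4^r$, on which $u\cdot v'+u'\cdot v\in4\Z$. Setting $w=(u,v)/\sqrt2$, we obtain on $\cM'$
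\[
\sigma(z,z')=e^{\pi i(u\cdot v'-u'\cdot v)}=e^{-2\pi i[w,w']}.
\]
So $(w,z)$ embeds $\cM'$ as a discrete {\it isotropic} subgroup $\cK_N\subset\R^{2r}\times\Gamma_N$.

In passing from $\cM$ to $\cM'$, the average of $P$ decreases by a factor at most $6^r$, by Lemma \ref{lem gauss}(c). The average of $\chi_{\{z=0\}}$ increases by a factor at most $4^r$, because by Lemma \ref{lem gauss}(a) no coset of $\cM'$ has more Gaussian mass than $\cM'$. The rescaling by $\sqrt2$ costs a factor at most $2^r$, by Lemma \ref{lem gauss}(b). Using Lemma \ref{lem gauss}(a) once more, we arrive at
\begin{equation}\label{step3}
\E_{\cK_N}P\geq e^{-L},\qquad\E_{\cK_N}\chi_{\{z=\zeta\}}\leq e^Lv_N\quad(\zeta\in\Gamma_N).
\end{equation}

\medskip\noindent{\it Step 4. The limit $N\to\infty$.}
Pass to a subsequence on which $r$ is constant. Let $m_N$ be the Haar measure on $\cK_N$ with $\int e^{-\pi|w|^2}dm_N=1$. The measures $e^{-\pi|w|^2/2}m_N$ have mass at most $2^r$, so along a further subsequence they converge weakly$^*$ to a measure $e^{-\pi|w|^2/2}m$. Since $e^{-\pi|w|^2/2}P(z)$ vanishes at infinity on $\Xi_r$, \eqref{step3} shows that $z_*(e^{-\pi|w|^2}m)$ has an integrable density $\omega$ with
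\[
0\leq\omega\leq e^L,\qquad\int P\omega\geq e^{-L}.
\]
In particular $m\neq0$. Every point of $\cK=\operatorname{supp}m$ is a limit of points of $\cK_N$, so $m$ is invariant under translation by that point. It follows that $\cK$ is a closed isotropic subgroup and that $m$ is a Haar measure on it.

\medskip\noindent{\it Step 5. Extension to a Lagrangian subgroup.}
Apply \eqref{poisson} to $e^{-\pi|w|^2}\phi(z)$, with $\phi\in S_0(\Xi)$. Since $\omega$ is even, we obtain
\[
z_*\big(e^{-\pi|w|^2}m^\perp\big)=\cF\omega(z)\,dz .
\]
In particular $\cF\omega\geq0$. Testing against an approximate identity with nonnegative Fourier transform gives $\int\cF\omega\leq\|\omega\|_\infty\leq e^L$. Hence $w$ is proper on $\cK^\perp$, and by \eqref{selfdual}
\[
\E_{\cK^\perp}P_f=\frac{\int P_f\,\cF\omega}{\int\cF\omega}=\frac{\int P_f\,\omega}{\int\cF\omega}\geq e^{-L}.
\]
The same holds for $g$. Let $\cL$ be any Lagrangian subgroup containing $\cK$. Then $\cL\subset\cK^\perp$, so $\cL$ has genus $r$, and \eqref{goal} follows from Lemma \ref{lem gauss}(c).
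\end{proof}

\begin{remark}\label{rem pfr}
{\rm Apart from Theorem \ref{thm freiman}, all the losses above are of the form $K^CC^r$. So the polynomial Freiman--Ruzsa conjecture, which is Theorem \ref{thm freiman} with $\varepsilon=0$, would give $L=C\log K$. If $A$ has finite exponent $s$, the group $A'$ is finite, and by \cite[Theorem 1.1]{ggmt} we can take $r=0$ and $L=C_s\log K$. In that case $\theta$ is maximally localized and the bounds are polynomial.

On $\R^d$ every theta function has genus at least $d$. Indeed $2^d\leq\|V_\theta\theta\|_1\leq2^r$, by the reverse Lieb inequality and Proposition \ref{pro theta}(a). Gaussians have $K=2^{d/4}$, so the bound on the genus cannot be less than $4\log_2K$.}
\end{remark}

The exponent $4$ plays no special role.

\begin{corollary}\label{cor windows}
Let $f,g$ be unit vectors and $K\geq2$. Assume one of the following conditions.
\begin{itemize}
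\item[(a)] $\|V_gf\|_p\geq1/K$ for some $2<p<\infty$.
\item[(b)] $\|V_gf\|_p\leq K$ for some $1\leq p<2$.
\item[(c)] $\int_\Omega|V_gf|^2\geq1/K$ for some set $\Omega\subset\Xi$ with $|\Omega|\leq K$.
\end{itemize}
Then \eqref{corr} holds for a theta function $\theta$ of genus at most $L=C'\log^{1+\varepsilon}K$, where $C'$ depends only on $\varepsilon$ and, in cases {\rm(a)} and {\rm(b)}, on $p$. Moreover
\[
\|V_\theta f'\|_q\leq e^{2L}\|V_gf'\|_q\qquad\text{for all }f'\in L^2(A),\ 1\leq q\leq\infty .
\]
In case {\rm(b)}, $f=\int V_\theta f(z)\pi(z)\theta\,dz$ weakly, with $\|V_\theta f\|_p\leq Ke^{2L}$, and the same holds for $g$.
\end{corollary}
\begin{proof}
In cases (a) and (b), Jensen's inequality for the probability measure $|V_gf|^2dz$, together with $|V_gf|\leq1$, gives $\|V_gf\|_4\geq K^{-C_p}$. In case (c), the Cauchy--Schwarz inequality gives $\|V_gf\|_4^4\geq K^{-3}$. Now apply Theorem \ref{thm inverse}, Proposition \ref{pro theta}(c) and Moyal's formula, recalling that $|V_fg(z)|=|V_gf(-z)|$.
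\end{proof}

\begin{example}\label{ex comb}
{\rm On $\R$, for $N\geq9$, let $E'=\bigcup_{|n|\leq N}[n-\frac1N,n+\frac1N]$ and $E=E'+E'+E'+E'$. Set $f=|E|^{-1/2}\chi_E$. The quantity $|E|^4\|V_ff\|_4^4$ is the measure of the set of $(x,t_1,t_2,t_3)$ such that all eight points $x+\sum_{i\in J}t_i$, $J\subset\{1,2,3\}$, lie in $E$. Hence $\|V_ff\|_4\geq|E'|/|E|\geq1/18$.

A normalized Gaussian $\psi$ with $\|\psi\|_\infty=s$ has $\|\psi\|_1=\sqrt2/s$, and $|\psi|$ is unimodal. Therefore
\[
|\langle f,\psi\rangle|\leq\int_E|\psi|\leq\min\Big\{\frac{\sqrt2}s,\ 72s,\ \frac8N\Big(\frac{\sqrt2}s+s\Big)\Big\}\leq CN^{-1/2}.
\]
So Gaussians cannot replace theta functions in Theorem \ref{thm inverse}, even for fixed $K$.}
\end{example}

\section{Sharp thresholds for the genus}\label{sec threshold}

\begin{theorem}\label{thm threshold}
Let $2<p<\infty$, let $j\geq0$ be an integer and let $\eta>0$. There is $c=c(p,j,\eta)>0$ with the following property. If $A$ is an LCA group and $f,g\in L^2(A)$ are unit vectors with
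\[
\|V_gf\|_p\geq(2/p)^{(j+1)/p}+\eta,
\]
then $\|V_\theta f\|_\infty\geq c$ and $\|V_\theta g\|_\infty\geq c$ for some theta function $\theta$ of genus at most $j$.
\end{theorem}

The threshold is sharp: Gaussians attain it on $\R^{j+1}$, where there is no theta function of genus at most $j$ (Remark \ref{rem pfr}). For $j=0$ it is also sharp on $\Z$. There, normalized samples $f$ of a wide Gaussian have $\|V_ff\|_p\to(2/p)^{1/p}$ and $\|f\|_\infty\to0$, while the functions of genus $0$ are point masses. The proof is by compactness and gives no explicit value of $c$.

For a Lagrangian subgroup $\cL$ of genus $r$ and $\zeta\in\Xi$, let
\[
\cL^\zeta=\{w:(w,\zeta)\in\cL\},\qquad\varrho(\cL)=\inf\{|w|:0\neq w\in\cL^0\},
\]
with $\inf\emptyset=\infty$. Each $\cL^\zeta$ is empty or a coset of $\cL^0$. We first show that the genus can be lowered when $\varrho(\cL)$ is bounded.

\begin{lemma}\label{lem reduce}
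If $\cL$ has genus $r$ and $\varrho(\cL)<R$, there is a Lagrangian subgroup $\cL'$ of genus $r-1$ such that $\E_{\cL'}F\geq c(r,R)\,\E_\cL F$ for all $F\in\cP(\Xi)$, where $c(r,R)>0$.
\end{lemma}
\begin{proof}
Taking a multiple, we find $\ell_0=(w_0,0)\in\cL$ with $s=|w_0|\in[R/2,R]$. After an orthogonal symplectic change of coordinates in $\R^{2r}$, we may assume that $w_0$ points along the $b_1$-axis. By isotropy, $a_1\in s^{-1}\Z$ on $\cL$. Write $w=(a_1,b_1,w')$, let $\cL_1=\cL\cap\{a_1=0\}$, and let $\cL'$ be the image of $\cL_1$ under $(w,z)\mapsto(w',z)$.

The induced map $\cL_1/\Z\ell_0\to\Xi_{r-1}$ is proper. So $\cL'$ is closed, $w'$ is proper on it, and Haar measure is sent to Haar measure. The sum $\sum_{k\in\Z}e^{-\pi(b_1+ks)^2}$ lies between two positive constants depending only on $R$. Together with Lemma \ref{lem gauss}(c), this gives
\[
\E_{\cL'}F\geq c(R)\,\E_{\cL_1}F\geq c(R)\,6^{-r}\,\E_\cL F .
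\]

Clearly $\cL'$ is isotropic. Let $(w',z)\in\cL'^\perp$. The character $\sigma((0,0,w',z),\cdot)$ of $\cL$ is trivial on $\cL_1$, so it equals $e^{-2\pi ita_1}$ for some $t\in\R$. Then $(0,t,w',z)\in\cL^\perp=\cL$, and so $(w',z)\in\cL'$.
\end{proof}

Now fix $2<p<\infty$, a sequence of LCA groups $A_n$ with phase spaces $\Xi^{(n)}$, and a nonprincipal ultrafilter $\cU$. Limits in $n$ and the symbol $o(1)$ refer to $\cU$, and sequences need only be defined on a set in $\cU$. Let $\cH$ be the Hilbert space of bounded sequences $f=(f_n)$, $f_n\in L^2(A_n)$, modulo null sequences, with $\|f\|=\lim\|f_n\|_2$. Put
\[
\mathcal N(f,g)=\lim\|V_{g_n}f_n\|_p\leq\|f\|\|g\|.
\]
This is a seminorm in each variable, and $\mathcal N(f,g)=\mathcal N(g,f)$.

A {\it theta sequence of genus $r$} is a sequence $\theta=(\theta_n)$ of theta functions of genus $r$, with associated subgroups $\cL_n$. Let $\cH_\theta$ be the closed span of all the sequences $(\pi(\zeta_n)\theta_n)$. Note that
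\begin{equation}\label{orth}
f\perp\cH_\theta\quad\Longleftrightarrow\quad\lim\|V_{\theta_n}f_n\|_\infty=0 .
\end{equation}

We will use the following case of Young's inequality, for nonnegative sequences on a discrete Abelian group $D$:
\begin{equation}\label{young}
\sum_{l\in D}\Big(\sum_{k\in D}(\alpha_{k+l}\,\alpha'_k)^{p'}\Big)^{p/p'}\leq\|\alpha\|_{\ell^2}^p\|\alpha'\|_{\ell^2}^p .
\end{equation}
The last step of the next proof follows Lieb's combination of the Hausdorff--Young and Young inequalities \cite{lieb}.

\begin{lemma}\label{lem transfer}
Let $\theta$ be a theta sequence of genus $r$ with $\lim\varrho(\cL_n)=\infty$. Then
\[
\mathcal N(f,g)\leq(2/p)^{r/p}\|f\|\|g\|\qquad\text{for all }f,g\in\cH_\theta .
\]
\end{lemma}
\begin{proof}
We often omit the index $n$.

\medskip\noindent{\it Step 1. Sums over fibres.}
The subgroup $z(\cL)$ is $\sigma$-compact, and it has positive measure by \eqref{density}. Hence it is open, and the open mapping theorem gives $\cL/\cL^0\cong z(\cL)$. Since $\cL^0$ is discrete, there is a Haar measure $\nu=\nu_n$ on $\cL$ such that
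\begin{equation}\label{fibre}
\int_\cL\Psi\,d\nu=\int\sum_{w\in\cL^\zeta}\Psi(w,\zeta)\,d\zeta .
\end{equation}
Let $\Phi$ be a Schwartz function on $\R^{2r}$. Applying \eqref{poisson} to tensor products, and noting that both sides below are continuous in $\zeta$, we get
\begin{equation}\label{equi}
\int_\cL\Phi(w)\sigma(\zeta,z)\,d\nu=\sum_{w\in\cL^\zeta}\cF\Phi(w).
\end{equation}
Similarly, \eqref{theta} becomes
\begin{equation}\label{series}
V_\theta\theta(\zeta)=c_n\sum_{w\in\cL^\zeta}e^{-\pi|w|^2/2}h(w,\zeta),\qquad c_n>0.
\end{equation}
The sets $\cL^\zeta$ are $\varrho(\cL)$-separated. So each of these sums equals the term with smallest $|w|$, up to an error $o(1)$ which is uniform in $\zeta$. Taking $\zeta=0$ in \eqref{series} gives $\lim c_n=1$.

Call a sequence $(\zeta_n)$ {\it bounded} if $\lim\operatorname{dist}(0,\cL_n^{\zeta_n})<\infty$. Such sequences form a subgroup of $\prod\Xi^{(n)}$. Let $D$ be the quotient group, and choose representatives $\zeta_k=(\zeta_{k,n})$, $k\in D$. Along a sequence which is not bounded, the right-hand sides of \eqref{equi} and \eqref{series} tend to $0$.

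\medskip\noindent{\it Step 2. The Euclidean model.}
For $\ell\in\cL$ let $\tilde\pi(\ell)=h(\ell)\pi(z)$. By \eqref{adapted} and \eqref{series},
\[
\tilde\pi(\ell)\tilde\pi(\ell')=e^{-\pi i[w,w']}\tilde\pi(\ell+\ell'),\qquad
\langle\tilde\pi(\ell)\theta,\theta\rangle=e^{-\pi|w|^2/2}+o(1),
\]
uniformly for $w$ in bounded sets. By \eqref{weyl}, the operators $\widetilde W(a,b)=W(a,-b)$ and the vector $\varphi$ satisfy the same relations, without the error.

Call $F_n=\sum_i\kappa_{i,n}\tilde\pi(\ell_{i,n})\theta_n$ a {\it local sequence} if the number of terms is fixed and the limits $\kappa_i=\lim\kappa_{i,n}$ and $w_i=\lim w(\ell_{i,n})$ are finite. We attach to it the function $F=\sum_i\kappa_i\widetilde W(w_i)\varphi\in L^2(\R^r)$. For two local sequences we then have
\begin{equation}\label{local}
\langle F_n,\tilde\pi(\ell)G_n\rangle=\langle F,\widetilde W(w)G\rangle+o(1),
\end{equation}
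uniformly for $w$ in bounded sets. In particular $\lim\|F_n\|_2=\|F\|_2$.

By density it suffices to prove the lemma for
\[
f_n=\sum_{k\in J}\pi(\zeta_k)F_n^k,\qquad g_n=\sum_{k\in J}\pi(\zeta_k)G_n^k,
\]
where $J\subset D$ is finite and $F^k_n,G^k_n$ are local sequences. We set them equal to $0$ for $k\notin J$. Terms with different $k$ are orthogonal in the limit, so $\|f\|^2=\sum\|F^k\|_2^2$ and $\|g\|^2=\sum\|G^k\|_2^2$.

\medskip\noindent{\it Step 3. The estimate.}
Let $B_R=z(\cL\cap\{|w|\leq R\})$. By \eqref{theta} and Lemma \ref{lem gauss}(b), the integral of $|V_\theta\theta|^p$ outside $B_R$ is at most $4^re^{-\pi R^2/4}$. The function $V_{g_n}f_n$ is a finite combination of modulated translates of $V_\theta\theta$. Hence its $L^p$ norm outside $\bigcup_{l\in J-J}(\zeta_l+B_R)$ has a limit in $n$ which tends to $0$ as $R\to\infty$.

Fix $l\in J-J$ and $R$. The sequence $\zeta_{k+l}-\zeta_k-\zeta_l$ is bounded, so
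\[
F_n^{k,l}=\pi(\zeta_k)^*\pi(\zeta_l)^*\pi(\zeta_{k+l})F_n^{k+l}
\]
is a local sequence, and $\|F^{k,l}\|_2=\|F^{k+l}\|_2$. Put $\Phi_k(w)=\langle F^{k,l},\widetilde W(w)G^k\rangle$. For $(w,z)\in\cL$ with $|w|\leq R$, the commutation relations and \eqref{local} give, uniformly,
\begin{equation}\label{cell}
|V_{g_n}f_n(\zeta_l+z)|=\Big|\sum_{k\in J}\sigma(\zeta_k,z)\Phi_k(w)\Big|+o(1).
\end{equation}
Here the terms pairing $F^{k'}_n$ with $G^k_n$, for $k'\neq k+l$, are $o(1)$ by Step 1.

Consider the images of $\nu_n$ under the maps $\ell\mapsto(w,(\sigma(\zeta_k,z))_{k\in J})\in\R^{2r}\times\T^J$. They are uniformly bounded on compact sets, by \eqref{equi}. Let $\mu$ be their vague limit, and denote the coordinates on $\T^J$ by $t_k$. By \eqref{equi} and Step 1,
\[
\int\Phi(w)\,t_k\overline{t_{k'}}\,d\mu=\delta_{kk'}\int\Phi(w)\,dw,\qquad\Phi\in C_c^\infty(\R^{2r}).
\]
So the map $(\Phi_k)\mapsto\sum t_k\Phi_k(w)$ is a contraction from $\ell^2(L^2)$ to $L^2(\mu)$, and from $\ell^1(L^\infty)$ to $L^\infty(\mu)$. By interpolation it is a contraction from $\ell^{p'}(L^p)$ to $L^p(\mu)$. Combining this with \eqref{fibre}, \eqref{cell} and Lieb's inequality on $\R^r$, we obtain
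\[
\lim\int_{\zeta_l+B_R}|V_{g_n}f_n|^p\leq\Big(\sum_k\|\Phi_k\|_p^{p'}\Big)^{p/p'}
\leq\Big(\frac2p\Big)^r\Big(\sum_k\big(\|F^{k+l}\|_2\|G^k\|_2\big)^{p'}\Big)^{p/p'}.
\]
Sum over $l$, apply \eqref{young} and let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm threshold}]
Suppose the theorem is false. Then there are groups $A_n$ and unit vectors $f,g\in\cH$ with $\mathcal N(f,g)\geq(2/p)^{(j+1)/p}+\eta$, such that
\begin{equation}\label{contra}
\text{$f\perp\cH_\theta$ or $g\perp\cH_\theta$, for every theta sequence $\theta$ of genus at most $j$.}
\end{equation}

Let $\theta,\theta'$ be two theta sequences. If $\lim\|V_{\theta_n}\theta'_n\|_\infty>0$, then $\cH_\theta=\cH_{\theta'}$, by \eqref{orth} and Proposition \ref{pro theta}(c). Otherwise the two spaces are orthogonal. In that case $\mathcal N$ vanishes on $\cH_\theta\times\cH_{\theta'}$, because $\|V_{\theta_n}\theta_n'\|_p\leq\|V_{\theta_n}\theta_n'\|_\infty^{1-2/p}$.

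Let $\cH_\iota$ be the distinct spaces of the form $\cH_\theta$, and decompose orthogonally
\[
f=f^\circ+\sum_\iota f^\iota,\qquad g=g^\circ+\sum_\iota g^\iota,\qquad f^\iota,g^\iota\in\cH_\iota,
\]
where $f^\circ,g^\circ$ are orthogonal to every $\cH_\iota$. By Corollary \ref{cor windows}(a) and \eqref{orth}, we have $\mathcal N(f^\circ,\cdot)=\mathcal N(\cdot,g^\circ)=0$. Hence $\mathcal N(f,g)\leq\sum_\iota\mathcal N(f^\iota,g^\iota)$.

Fix $\iota$ with $f^\iota\neq0$ and $g^\iota\neq0$, and write $\cH_\iota=\cH_\theta$ with $\theta$ of the least possible genus $r$. By \eqref{contra}, $r\geq j+1$. We claim that $\lim\varrho(\cL_n)=\infty$. If not, Lemma \ref{lem reduce} and Proposition \ref{pro theta}(a) provide subgroups $\cL_n'$ of genus $r-1$ with $\lim\E_{\cL_n'}P_{\theta_n}>0$. Let $\theta'_n$ be theta functions associated with them. By Proposition \ref{pro theta}(b) we have $\cH_{\theta'}=\cH_\theta$, against the minimality of $r$.

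So Lemma \ref{lem transfer} applies to every such $\iota$, and
\[
\mathcal N(f,g)\leq(2/p)^{(j+1)/p}\sum_\iota\|f^\iota\|\|g^\iota\|\leq(2/p)^{(j+1)/p}.
\]
This is a contradiction.
\end{proof}

\section{Optimizers for Lieb's inequality}\label{sec opt}

The decomposition used in Lemma \ref{lem transfer} is exact on $\R^d\times A_0$, and it allows us to read off the cases of equality. Two functions on $\R^d$ are {\it matched Gaussians} if they are nonzero multiples of time-frequency shifts of one function $e^{-t\cdot Mt}$, where $M$ is a complex symmetric matrix with positive definite real part. These are the only nonzero optimizers for \eqref{lieb} on $\R^d$; see \cite{lieb} for $d=1$ and \cite{extremal} in general.

\begin{theorem}\label{thm opt}
Let $A=\R^d\times A_0$, where $A_0$ has a compact open subgroup, and let $2<p<\infty$. Nonzero functions $f,g\in L^2(A)$ give equality in \eqref{lieb} if and only if $f=F\otimes f_0$ and $g=G\otimes g_0$, where $F,G$ are matched Gaussians and $f_0,g_0$ are multiples of time-frequency shifts of one subcharacter of second degree of $A_0$.
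\end{theorem}
\begin{proof}
Sufficiency is \cite[Proposition 7.5]{nicola}. For necessity, let $\theta_0$ be the normalized characteristic function of a compact open subgroup of $A_0$. Let $\cL$ be the support of $V_{\theta_0}\theta_0$, a compact open Lagrangian subgroup of measure $1$. Put $D=(A_0\times\widehat{A_0})/\cL$ and choose representatives $\zeta_k$, $k\in D$. The functions $\pi(\zeta_k)\theta_0$ form an orthonormal basis \cite[Theorem 6.1]{nicola}. So we can write
\[
f=\sum_kF^k\otimes\pi(\zeta_k)\theta_0,\qquad g=\sum_kG^k\otimes\pi(\zeta_k)\theta_0 .
\]
For $z\in\cL$ we have $\pi(z)\theta_0=\theta_0$, and therefore
\[
|V_gf(w,\zeta_l+z)|=\Big|\sum_kc_{k,l}\,\sigma(\zeta_k,z)\,V_{G^k}F^{k+l}(w)\Big|,\qquad|c_{k,l}|=1 .
\]
The characters $\sigma(\zeta_k,\cdot)$ of $\cL$ are distinct. Apply the Hausdorff--Young inequality on $\cL$, Minkowski's inequality and \eqref{lieb} on $\R^d$, in this order. We get
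\begin{align*}
\|V_gf\|_p^p&\leq\sum_l\int\Big(\sum_k|V_{G^k}F^{k+l}(w)|^{p'}\Big)^{p/p'}dw\leq\sum_l\Big(\sum_k\|V_{G^k}F^{k+l}\|_p^{p'}\Big)^{p/p'}\\
&\leq\Big(\frac2p\Big)^d\sum_l\Big(\sum_k\big(\|F^{k+l}\|_2\|G^k\|_2\big)^{p'}\Big)^{p/p'}\leq\Big(\frac2p\Big)^d\|f\|_2^p\|g\|_2^p,
\end{align*}
where the last step is \eqref{young}. For an optimizer all these steps are equalities.

By the description of the extremals in Young's inequality \cite[Theorem 3]{fournier}, the sets $D_f=\{k:F^k\neq0\}$ and $D_g=\{k:G^k\neq0\}$ are cosets of the same finite subgroup of $D$. Equality in the third step shows that $F^{k'}$ and $G^k$ are matched Gaussians for all $k'\in D_f$, $k\in D_g$. Thus, for a single centered Gaussian $\psi$, they are multiples of $\pi(\mathsf w_{k'})\psi$ and $\pi(\mathsf w'_k)\psi$ respectively, with $\mathsf w_{k'},\mathsf w_k'\in\R^{2d}$.

Since $p/p'>1$, equality in Minkowski's inequality means that, for each $l\in D_f-D_g$, the functions $|V_{G^k}F^{k+l}|$, $k\in D_g$, are proportional. Hence $\mathsf w_{k+l}-\mathsf w'_k$ does not depend on $k$. Averaging over $k\in D_g$ shows that it does not depend on $l$ either. So all the $\mathsf w_{k'}$ coincide, and so do all the $\mathsf w_k'$.

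Therefore $f=F\otimes f_0$ and $g=G\otimes g_0$, with $F,G$ matched Gaussians. The pair $f_0,g_0$ is then an optimizer on $A_0$, and \cite[Theorem 7.2]{nicola} concludes the proof.
\end{proof}

\end{document}
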